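\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\def\AA{\mathbb{A}}
\def\BB{\mathbb{B}}
\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\GG{\mathbb{G}}
\def\PP{\mathbb{P}}
\def\frakt{\mathfrak{t}}
\def\frakc{\mathfrak{c}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\Flag{\mathcal{F}\ell}
\def\tilT{\widetilde{T}}
\def\tilt{\widetilde{\frakt}}
\def\tilw{\widetilde{w}}
\def\tilW{\widetilde{W}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{subsection}

\title[The quadric cone of the affine flag variety]{A short proof of Yun's quadric cone theorem\\ for the affine flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
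Yun determined the fixed point arrangement of an affine flag variety and proved that the equivariant classes of degree 2 generate the coordinate ring of a quadric cone. We give a short proof of both statements. The equation of the cone comes from evaluating loops at $z=1$, and the arrangement is read off from this equation. Neither the localization theorem nor the central extension of the loop group is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fixed point arrangements}
Let a torus $A$ with Lie algebra $\mathfrak{a}$ act on a connected space $X$. The inclusion of a fixed point $x$ gives a linear map
\[
\mu_x:\mathfrak{a}=H_2^A(\{x\})\to H^A_2(X).
\]
The union $V$ of the images of these maps is the \emph{fixed point arrangement} of Goresky and MacPherson \cite{GM}. Let $\widehat{H}^*_A(X)$ be the subalgebra of $H^*_A(X)$ generated by $H^2_A(X)$. They proved that $\Spec\widehat{H}^*_A(X)=V$ when $X$ is an equivariantly formal projective variety with finitely many fixed points.

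\subsection{Main results}
Let $\Flag$ be the affine flag variety of a simple, simply-connected group $G$, and let $\tilT$ be the product of the rotation torus with a maximal torus $T\subset G$. Yun \cite[theorems 3.9 and 3.11]{Yun} found coordinates $(u,\xi,\eta,v)$ on $H_2^{\tilT}(\Flag)$, computed all the maps $\mu_x$ in them, and showed that $\Spec\widehat{H}^*_{\tilT}(\Flag)$ is the cone
\begin{equation}\label{eq:intro}
|\xi|^2-|\eta|^2=2uv.
\end{equation}
We reprove these results, with the same normalization and the same affine Weyl group equivariance, as theorems \ref{th:arr} and \ref{th:cone}.

We establish the equation first. The classes $\xi$ and $\eta$ are the Chern classes of two $T$-bundles. If loop rotation is forgotten, evaluation at $z=1$ identifies the two induced $G$-bundles. So $|\xi|^2-|\eta|^2$ is divisible by the rotation parameter $u$, and (\ref{eq:intro}) can serve as the \emph{definition} of $v$. One conjugation in the loop group gives $\eta$ at every fixed point, and (\ref{eq:intro}) then gives $v$ there.

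\subsection{Earlier proofs and other results}
We know of three other routes to the cone.

Yun first computes the arrangement, by solving for two cocycles of the affine Weyl group. He then passes to the ring through a theorem on ind-schemes \cite[theorem 2.2]{Yun}, which rests on equivariant formality and localization.

One can instead use the theory of Kostant and Kumar (\cite{KK}, \cite[chapter XI]{Kum}). There $v$ comes from a line bundle of level one. One needs the centrally extended loop group, the action of its Weyl group on the affine Cartan algebra, and the invariant form on that algebra. These verify (\ref{eq:intro}) at the fixed points, and localization is again needed to lift it to $\Flag$.

Finally, one can extract the cone from the full cohomology ring. In \cite[section 4]{Yun} this ring is deduced from the theorem of Bezrukavnikov and Finkelberg on the affine Grassmannian \cite[theorem 1]{BF}, whose proof uses localization and the Poincar\'e series. (See \cite{Low} for a recent analogue in $K$-theory.)

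The proof in sections \ref{s:relation} and \ref{s:proof} uses no cocycles, central extension or Poincar\'e series. It restricts identities to fixed points but never lifts them back, so it does not use localization either. From the theory of loop groups it takes only the Bruhat and Iwasawa decompositions. Section \ref{s:full}, which the main proof does not need, obtains the full ring from the same lemmas.

\subsection{Notations and conventions}\label{ss:conv}
Coefficients are in $\CC$, and ind-varieties carry the direct limit of the classical topologies. We compute equivariant (co)homology for a torus $A$ with its maximal compact subgroup $A_c$. As in \cite{Yun}, the identification $H^2(\BB A_c)=\mathfrak{a}^*$ is the one for which a line of weight $\chi$ has first Chern class $-\chi$. Dually $H_2(\BB A_c)=\mathfrak{a}$, and a homomorphism of tori acts on $H_2$ by its derivative. References to \cite{Yun} are to the arXiv version.

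\subsection{Acknowledgment}
The closest earlier argument is \cite[section 3.1]{BF}. We take from it the idea of dividing a difference of left and right characteristic classes by the rotation parameter, as well as the plan of section \ref{s:full}. The lattice argument in lemma \ref{lem:ideal} and the use of the curves $C_i$ come from \cite{Yun}, where the idea of taking the Zariski closure of $V$ is attributed to MacPherson. Producing characteristic classes by evaluating loops is a standard device; see for example \cite{MS}. The contribution here is to combine these so that the relation yields the arrangement.

\section{The affine flag variety and its fixed point arrangement}\label{s:statements}

\subsection{Notations concerning the group}
Let $G$ be a simple, simply-connected complex group of rank $r$, with maximal torus and Borel subgroup $T\subset B$, Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_r$ and highest root $\theta$. Scale the $W$-invariant form $(-|-)$ on the Lie algebra $\frakt$ of $T$ so that $|\check\theta|^2=2$. Then $(\xi|\check\theta)=\theta(\xi)$.

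Put $F=\CC((z))$ and $\calO=\CC[[z]]$. Let $I\subset G(\calO)$ be the preimage of $B$, and let $\Flag=G(F)/I$, with base point $x_0$. The torus $\tilT=\GG_m^{rot}\times T$ acts on $G(F)$, and hence on $\Flag$, by
\begin{equation}\label{eq:torus}
(s,t)\cdot\gamma(z)=t\,\gamma(sz).
\end{equation}
We write $(u,\xi)$ for a point of its Lie algebra $\tilt=\CC d\oplus\frakt$.

Let $X_\bullet(T)\subset\frakt$ be the cocharacter lattice. An element $\tilw=(\lambda,w)$ of the affine Weyl group $\tilW=X_\bullet(T)\rtimes W$ acts on $\tilt$ by
\[
\tilw(u,\xi)=(u,w\xi+u\lambda),\qquad\text{so that}\qquad \tilw^{-1}(u,\xi)=(u,w^{-1}(\xi-u\lambda)).
\]
The simple reflections of $\tilW$ are $s_1,\dots,s_r\in W$ and $s_0=(\check\theta,s_\theta)$. Its length function is $\ell$ and its identity is $e$. We set $\alpha_0(u,\xi)=u-\theta(\xi)$ and $\check\alpha_0=K-\check\theta$, where $K$ is a formal symbol. Thus $\check\alpha_0,\dots,\check\alpha_r$ is a basis of $\frakt\oplus\CC K$.

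Choose a maximal compact subgroup $G_c\subset G$ containing $T_c$, and put
\[
L=\{\gamma\in G(\CC[z,z^{-1}]) : \gamma(S^1)\subset G_c\}.
\]
For $\tilw=(\lambda,w)$ let $n_{\tilw}=z^{-\lambda}n_w\in L$, where $n_w\in G_c$ represents $w$.

\subsection{Two standard decompositions}\label{ss:standard}
\emph{Bruhat decomposition} (\cite[section 8.7]{PS}, \cite[chapters VII and XIII]{Kum}). The $\tilT$-fixed points of $\Flag$ are the points $\tilw x_0:=n_{\tilw}x_0$. Their $I$-orbits pave $\Flag$ by affine spaces of dimensions $\ell(\tilw)$. For $0\le i\le r$, the closure $C_i$ of $Is_ix_0$ is a $\tilT$-stable projective line. Its fixed points are $x_0$ and $s_ix_0$, with tangent weights $-\alpha_i$ and $\alpha_i$ respectively.

In particular $\Flag$ is connected, $H_1(\Flag)=0$, and $[C_0],\dots,[C_r]$ is a basis of $H_2(\Flag)$. The Serre spectral sequence therefore gives an exact sequence
\begin{equation}\label{eq:exact}
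0\to H_2(\Flag)\to H_2^{\tilT}(\Flag)\xrightarrow{\ \pi\ }\tilt\to0,
\end{equation}
and likewise for each $C_i$. We abbreviate $\mu_{\tilw x_0}$ to $\mu_{\tilw}$. It is a section of $\pi$.

\emph{Iwasawa decomposition} (\cite[section 8.6]{PS}; see also \cite[theorem 2.1]{LM}). The subgroup $\Omega=\{\gamma\in L:\gamma(1)=1\}$ maps homeomorphically onto $G(F)/G(\calO)$.

Since $L=\Omega\times G_c$ as a space and $G/B=G_c/T_c$, it follows that $\Flag=L/T_c$, and that $L\to\Flag$ is a principal $T_c$-bundle. Formula (\ref{eq:torus}) makes this bundle equivariant under $\tilT_c=S^1\times T_c$.

\subsection{The actions of $\tilW$}
Left translation by $n_{\tilw}$ satisfies
\[
n_{\tilw}\big((s,t)\cdot x\big)=\big(s,w(t)s^\lambda\big)\cdot(n_{\tilw}x),\qquad x\in\Flag.
\]
The automorphism of $\tilT$ appearing here has derivative $\tilw$. So the translation induces an automorphism $\tilw_*$ of $H_2^{\tilT}(\Flag)$, and by naturality
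\begin{equation}\label{eq:natural}
\tilw_*\,\mu_y(h)=\mu_{\tilw y}(\tilw h)\qquad(y\in\tilW,\ h\in\tilt).
\end{equation}
We will see that $\tilw_*$ does not depend on the choice of $n_w$.

The model for $H_2^{\tilT}(\Flag)$ is the space $M=\CC d\oplus\frakt\oplus\frakt\oplus\CC K$, with the nondegenerate quadratic form
\[
q(u,\xi,\eta,v)=|\xi|^2-|\eta|^2-2uv
\]
and the $\tilW$-action
\[
\tilw\cdot(u,\xi,\eta,v)=\Big(u,\ w\xi+u\lambda,\ \eta,\ v+(w\xi|\lambda)+\frac u2|\lambda|^2\Big).
\]
Expanding $|w\xi+u\lambda|^2$ shows that this action preserves $q$. We regard the $\check\alpha_i$ as vectors in the last two summands of $M$.

\begin{theorem}[{\cite[theorem 3.9]{Yun}}]\label{th:arr}
Let $\psi:M\to H_2^{\tilT}(\Flag)$ be the unique linear map with
\[
\psi(u,\xi,\xi,0)=\mu_e(u,\xi),\qquad \psi(\check\alpha_i)=[C_i]\quad(0\le i\le r).
\]
\begin{enumerate}
\item The map $\psi$ is a $\tilW$-equivariant isomorphism. It identifies (\ref{eq:exact}) with the sequence $0\to\frakt\oplus\CC K\to M\to\CC d\oplus\frakt\to0$ given by the last two and the first two summands of $M$.
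\item For every $\tilw=(\lambda,w)\in\tilW$,
\[
\mu_{\tilw}(u,\xi)=\psi\Big(u,\ \xi,\ w^{-1}(\xi-u\lambda),\ (\xi|\lambda)-\frac u2|\lambda|^2\Big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[theorem 3.11]{Yun}}]\label{th:cone}
The isomorphism $\psi$ identifies the quadric cone $Q=\Spec\CC[M]/(q)$ with the closed subscheme $\Spec\widehat{H}^*_{\tilT}(\Flag)$ of $H_2^{\tilT}(\Flag)$. This subscheme is the Zariski closure of $V$, with its reduced structure. In particular, $q$ spans the kernel of the cup product $\Sym^2H^2_{\tilT}(\Flag)\to H^4_{\tilT}(\Flag)$.
\end{theorem}

\section{The quadratic relation}\label{s:relation}

\subsection{The classes $u$, $\xi$ and $\eta$}
Let $\EE=\EE\tilT_c$ and $Y=\EE\times_{\tilT_c}\Flag$, so that $H^*(Y)=H^*_{\tilT}(\Flag)$. There are two principal $T_c$-bundles on $Y$,
\[
\calP_\xi=\EE\times_{\tilT_c}(\Flag\times T_c),\qquad \calP_\eta=\EE\times_{\tilT_c}L,
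\]
where in the first one $(s,t)$ acts on the factor $T_c$ as multiplication by $t$. Their classifying maps $Y\to\BB T_c$ induce linear maps $\xi,\eta:H_2(Y)\to\frakt$. Let $u\in H^2(Y)$ be the first component of $\pi$; then $\pi=(u,\xi)$. For a polynomial $f\in\CC[\frakt]=H^*(\BB T_c)$, we write $f(\xi)$ and $f(\eta)$ for the corresponding characteristic classes of $\calP_\xi$ and $\calP_\eta$.

\begin{lemma}\label{lem:div}
If $f\in\CC[\frakt]$ is $W$-invariant, then $u$ divides $f(\xi)-f(\eta)$ in $H^*_{\tilT}(\Flag)$.
\end{lemma}

\begin{proof}
Evaluation at $1$ defines a map
\[
L\times_{T_c}G_c\to\Flag\times G_c,\qquad[\gamma,k]\mapsto(\gamma T_c,\ \gamma(1)k).
\]
This is a map of principal $G_c$-bundles over $\Flag$, hence an isomorphism. It commutes with left multiplication by $T_c$, taken diagonally on the target. So $\calP_\xi$ and $\calP_\eta$ induce isomorphic $G_c$-bundles after pull-back to $Y'=\EE\times_{T_c}\Flag$. By Borel's theorem \cite{Bor}, every $W$-invariant element of $H^*(\BB T_c)$ comes from $H^*(\BB G_c)$. Hence $f(\xi)-f(\eta)$ pulls back to zero on $Y'$.

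The map $Y'\to Y$ is a circle bundle with Euler class $\pm u$. The lemma follows from the exactness of its Gysin sequence
\[
H^{*-2}(Y)\xrightarrow{\ u\ }H^*(Y)\to H^*(Y').\qedhere
\]
\end{proof}

\begin{remark}
Theorems \ref{th:arr} and \ref{th:cone} use only $f=|-|^2$. In that case Borel's theorem is unnecessary, because $f$ is a multiple of $-\sum_{\alpha>0}\alpha^2$, the second Chern class of the adjoint representation.
\end{remark}

\subsection{The class $v$}\label{ss:v}
By lemma \ref{lem:div} we may choose $v\in H^2_{\tilT}(\Flag)$ with
\begin{equation}\label{eq:relation}
|\xi|^2-|\eta|^2=2uv.
\end{equation}
We obtain a linear map and a ring homomorphism
\[
\Psi=(u,\xi,\eta,v):H_2^{\tilT}(\Flag)\to M,\qquad \Psi^*:\CC[M]\to H^*_{\tilT}(\Flag),
\]
where $\Psi^*$ extends the transpose of $\Psi$. Equation (\ref{eq:relation}) says that $\Psi^*q=0$.

Put $m_{\tilw}=\Psi\circ\mu_{\tilw}:\tilt\to M$. For $R\in\CC[M]$, the restriction of $\Psi^*R$ to the fixed point $\tilw x_0$ is the polynomial $R\circ m_{\tilw}\in\CC[\tilt]$. Indeed, this holds for linear $R$ by the definition of $\mu_{\tilw}$, and both sides are ring homomorphisms in $R$. In particular
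\begin{equation}\label{eq:isotropic}
q\circ m_{\tilw}=0.
\end{equation}

\begin{lemma}\label{lem:fixed}
For $\tilw=(\lambda,w)$ we have
\[
m_{\tilw}(u,\xi)=\Big(u,\ \xi,\ w^{-1}(\xi-u\lambda),\ (\xi|\lambda)-\frac u2|\lambda|^2\Big).
\]
\end{lemma}

\begin{proof}
The first two coordinates are correct because $\mu_{\tilw}$ is a section of $\pi$. The fiber of $L$ over $\tilw x_0$ is $n_{\tilw}T_c$, and
\[
(s,t)\cdot n_{\tilw}=t\,(sz)^{-\lambda}n_w=n_{\tilw}\,w^{-1}(ts^{-\lambda}).
\]
So over this fixed point $\calP_\eta$ is induced by the homomorphism $(s,t)\mapsto w^{-1}(ts^{-\lambda})$. Its derivative is the third coordinate. By (\ref{eq:isotropic}), the fourth coordinate is then
\[
\frac{|\xi|^2-|\xi-u\lambda|^2}{2u}=(\xi|\lambda)-\frac u2|\lambda|^2,
\]
where the division takes place in the domain $\CC[\tilt]$.
\end{proof}

\begin{lemma}\label{lem:ideal}
For $R\in\CC[M]$ the following are equivalent:
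\begin{enumerate}
\item $q$ divides $R$;
\item $\Psi^*R=0$;
\item $R\circ m_{\tilw}=0$ for all $\tilw\in\tilW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Section \ref{ss:v} gives (1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3). Replacing $2uv$ by $|\xi|^2-|\eta|^2$, we can write
\[
u^NR\equiv R'(u,\xi,\eta)\pmod q
\]
for some $N$ and some polynomial $R'$ not involving $v$. By (\ref{eq:isotropic}) and lemma \ref{lem:fixed}, we have $R'(u,\xi,\xi-u\lambda)=0$ for all $\lambda$ in the lattice $X_\bullet(T)$, and hence for all $\lambda\in\frakt$. So $R'$ vanishes wherever $u\ne0$, and $R'=0$. Thus $q$ divides $u^NR$. The prime $u$ does not divide $q$, so $q$ divides $R$.
\end{proof}

\section{Proof of theorems \ref{th:arr} and \ref{th:cone}}\label{s:proof}

\begin{lemma}\label{lem:inverse}
The map $\Psi$ is an isomorphism, with inverse $\psi$.
\end{lemma}

\begin{proof}
Let $h=(u,\xi)\in\tilt$. The difference $\mu_{s_i}(h)-\mu_e(h)$ can be formed in $H_2^{\tilT}(C_i)$. It projects to zero in $\tilt$, so it equals $a[C_i]$ for a scalar $a$. The equivariant Chern class of the tangent bundle of $C_i$ has value $2$ on $[C_i]$. By sections \ref{ss:conv} and \ref{ss:standard}, it restricts to $-\alpha_i$ at $s_ix_0$ and to $\alpha_i$ at $x_0$. Pairing with this class gives $2a=-2\alpha_i(h)$. Hence
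\[
m_{s_i}(h)-m_e(h)=-\alpha_i(h)\,\Psi[C_i].
\]
On the other hand, lemma \ref{lem:fixed} gives
\[
m_{s_i}(h)-m_e(h)=-\alpha_i(h)\,\check\alpha_i.
\]
For $i\ge1$ this is the formula for the reflection $s_i$. For $i=0$ it is the identity
\[
\big(s_\theta(\xi-u\check\theta)-\xi,\ \theta(\xi)-u\big)=-\big(u-\theta(\xi)\big)\,(-\check\theta,1)
\]
in $\frakt\oplus\CC K$. Therefore $\Psi[C_i]=\check\alpha_i$. Since also $\Psi\mu_e(u,\xi)=(u,\xi,\xi,0)$, the map $\Psi\psi$ is the identity of $M$. By (\ref{eq:exact}), both spaces have dimension $2r+2$.
\end{proof}

\subsection{Proof of theorem \ref{th:arr}}
Part (2) follows from lemmas \ref{lem:fixed} and \ref{lem:inverse}. The two exact sequences correspond because the first two components of $\Psi=\psi^{-1}$ form $\pi$.

It remains to prove equivariance. No nonzero linear form is divisible by $q$, so by lemma \ref{lem:ideal} the images of the maps $m_y$ span $M$. By (\ref{eq:natural}) it is therefore enough to check that
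\[
\tilw\cdot m_y(h)=m_{\tilw y}(\tilw h)\qquad(y\in\tilW,\ h\in\tilt).
\]
On both sides the first two coordinates form $\tilw h$, and the third is the $\frakt$-component of $y^{-1}h$. Both sides satisfy $q=0$. So the fourth coordinates agree when $u\neq0$, and by continuity for all $h$. This also shows that $\tilw_*$ is independent of $n_w$. \qed

\subsection{Proof of theorem \ref{th:cone}}
By lemma \ref{lem:inverse}, $\psi$ identifies $\CC[M]$ with $\Sym H^2_{\tilT}(\Flag)$, and $\Psi^*$ with the cup product map, whose image is $\widehat{H}^*_{\tilT}(\Flag)$. Lemma \ref{lem:ideal} says that the kernel of this map is $(q)$, and that $(q)$ is also the ideal of all polynomials vanishing on $V$. \qed

\section{The full equivariant cohomology ring}\label{s:full}

\subsection{Further notations}
Let $d_1,\dots,d_r$ be the exponents of $G$. Let $f_1,\dots,f_r$ be homogeneous generators of $\CC[\frakt]^W$, of polynomial degrees $d_i+1$, and put $\frakc=\Spec\CC[\frakt]^W$. By lemma \ref{lem:div} there are classes $v_i\in H^{2d_i}_{\tilT}(\Flag)$ with $f_i(\xi)-f_i(\eta)=uv_i$. This section needs one more input, Bott's formula (\cite{Bott}; see \cite[sections 3.15 and 8.9]{Hum}):
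\begin{equation}\label{eq:bott}
\sum_{\tilw\in\tilW}\tau^{\ell(\tilw)}=\prod_{i=1}^r\frac{1-\tau^{d_i+1}}{(1-\tau)(1-\tau^{d_i})}.
\end{equation}
With it, the argument of \cite{BF} can be run directly on $\Flag$.

\begin{theorem}[{\cite[theorem 4.3 and proposition 4.4]{Yun}}]\label{th:full}
The natural map
\[
S=\CC[u,\xi,\eta,v_1,\dots,v_r]\big/\big(f_i(\xi)-f_i(\eta)-uv_i\big)_{1\le i\le r}\longrightarrow H^*_{\tilT}(\Flag)
\]
is an isomorphism of graded rings. Thus $\Spec H^*_{\tilT}(\Flag)$, with its map $(u,\xi,\eta)$ to $\AA^1\times\frakt\times\frakt$, is the deformation to the normal cone of $\frakt\times_{\frakc}\frakt\subset\frakt\times\frakt$.
\end{theorem}

\begin{proof}
The $r$ defining relations together with $u$ cut out $(\frakt\times_{\frakc}\frakt)\times\AA^r$, which has codimension $r+1$ in $\AA^{3r+1}$. Being homogeneous of positive degree, they form a regular sequence in any order. So $u$ is not a zero divisor in $S$, and
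\[
\sum_n\dim S^{2n}\,\tau^n=\frac1{(1-\tau)^{2r+1}}\prod_{i=1}^r\frac{1-\tau^{d_i+1}}{1-\tau^{d_i}}.
\]
The cells of $\Flag$ have even real dimension, so the Serre spectral sequence of $Y\to\BB\tilT_c$ degenerates. The corresponding series for $H^*_{\tilT}(\Flag)$ is therefore $(1-\tau)^{-r-1}\sum_{\tilw}\tau^{\ell(\tilw)}$. The two series agree by (\ref{eq:bott}), so it suffices to prove injectivity.

Let $R\in S$ map to zero. The relations allow us to write $u^NR=R'(u,\xi,\eta)$ for some $N$ and some polynomial $R'$. Restriction to the fixed points gives $R'(u,\xi,\xi-u\lambda)=0$ for all $\lambda\in X_\bullet(T)$. As in lemma \ref{lem:ideal}, $R'=0$. Hence $u^NR=0$, and so $R=0$.

Finally, $S$ embeds in $S[u^{-1}]=\CC[u^{\pm1},\xi,\eta]$ as the $\CC[u,\xi,\eta]$-subalgebra generated by the elements $(f_i(\xi)-f_i(\eta))/u$. By definition, this is the coordinate ring of the deformation to the normal cone.
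\end{proof}

\end{document}
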